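\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\Os}{\mathbb O}
\newcommand{\Xs}{\mathbb X}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\CFLm}{\mathrm{CFL}^-}
\newcommand{\HFLm}{\mathrm{HFL}^-}
\newcommand{\CFLa}{\widehat{\mathrm{CFL}}}
\newcommand{\HFLa}{\widehat{\mathrm{HFL}}}

\title[Rigidity and link Floer homology]
{Rigidity of the grid differential and the invariance of link Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

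\begin{abstract}
We give a short proof that link Floer homology, with its full filtered
complex, is a link invariant whose Euler characteristic is the
multi-variable Alexander polynomial. Invariance under both grid moves is
deduced from the formula for the square of the differential.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Links}, Ozsv\'ath and Szab\'o extended knot Floer homology
\cite{Knots,Ras} to an invariant of links in $S^3$ which categorifies the
multi-variable Alexander polynomial. The purpose of this paper is to
construct their invariant by a simpler argument.

Let $L=K_1\cup\dots\cup K_\ell$ be an oriented link, and let $\F=\Z/2\Z$.
The oriented meridians $e_1,\dots,e_\ell$ identify $H_1(S^3-L)$ with
$\Z^\ell$. Put
\[
\HH=\{h\in\mathbb Q^\ell : 2h_i+\lk(K_i,L-K_i)\in 2\Z\text{ for all }i\},
\]
ordered coordinatewise, and write $|h|=\sum h_i$ and
$T^h=\prod T_i^{h_i}$. Let $\Delta_L$ be the symmetrized Alexander
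polynomial. It is defined up to sign, and for a knot we fix the sign by
$\Delta_L(1)=1$.

\begin{theorem}\label{thm:hat}
There is an invariant of oriented links
$\HFLa(L)=\bigoplus_{d\in\Z,\,h\in\HH}\HFLa_d(L,h)$, a finite-dimensional
graded vector space over $\F$, such that
\begin{equation}\label{eq:euler}
\sum_{h\in\HH}\chi\big(\HFLa_*(L,h)\big)\,T^h=
\begin{cases}
\pm\prod_{i=1}^\ell(T_i^{1/2}-T_i^{-1/2})\cdot\Delta_L&\text{if }\ell>1,\\
\Delta_L&\text{if }\ell=1.
\end{cases}
\end{equation}
It satisfies $\HFLa_d(L,h)\cong\HFLa_{d-2|h|}(L,-h)$, and its rank at a
given class $h\in H_1(S^3-L;\mathbb Q)$ does not depend on the orientation
of $L$.
\end{theorem}

\subsection{The filtered complex}
This group is derived from a stronger invariant. In
Section~\ref{sec:def} we attach to a grid diagram of $L$ a $\Z$-graded,
$\HH$-filtered complex $\CFLm$ of free $\F[U_1,\dots,U_\ell]$-modules, in
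which $U_i$ lowers degree by two and filtration by $e_i$. Setting all
$U_i=0$ gives a filtered complex $\CFLa$. The groups $\HFLm(L)$ and
$\HFLa(L)$ are the homologies of the two associated graded complexes.

\begin{theorem}\label{thm:inv}
The filtered chain homotopy type of $\CFLm$ over $\F[U_1,\dots,U_\ell]$
depends only on the oriented link $L$.
\end{theorem}

\begin{theorem}\label{thm:total}
The homology of $\CFLm$ is $\F[U]$, generated in degree zero, with every
$U_i$ acting as $U$. The homology of $\CFLa$ is an exterior algebra on
$\ell-1$ generators of degree $-1$. Hence there are spectral sequences from
$\HFLm(L)$ and $\HFLa(L)$ to these groups, and they are link invariants.
\end{theorem}

We also recover the formula
\begin{equation}\label{eq:eulerminus}
\sum_{h\in\HH}\chi\big(\HFLm_*(L,h)\big)\,T^h\doteq
\begin{cases}
\Delta_L&\text{if }\ell>1,\\
\Delta_L/(1-T^{-1})&\text{if }\ell=1,
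\end{cases}
\end{equation}
where $\doteq$ means equality up to a sign and a monomial.

\subsection{About the proof}
The construction in \cite{Links} rests on compactness and gluing for
holomorphic curves. Manolescu, Ozsv\'ath and Sarkar \cite{MOS} found that
for a grid diagram the curves to be counted are rectangles. Manolescu,
Ozsv\'ath, Szab\'o and Thurston \cite{MOST} then proved invariance directly
from the grid. Their proof, as reworked in \cite{OSS}, is the simplest one
we know. It treats commutation by counting pentagons and hexagons and
listing the ways these can be composed. It treats stabilization by counting
infinite families of ``snail-like'' domains; a long case analysis shows that
the count is a chain map, and an auxiliary filtration shows that it is a
quasi-isomorphism. (The shorter argument of \cite[Chapter~5]{OSS} applies to
the associated graded complex.)

In the proof below the only domains counted are rectangles, and the only
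list of composite shapes is the one which computes $\partial^2$. If every
square of the grid has its own variable, that computation gives
\[
\partial^2=W,
\]
where $W$ is the sum of the products of the variables along the rows and
columns. Our main observation is a converse: \emph{no proper subset of the
empty rectangles satisfies this equation} (Proposition~\ref{prop:rigid}).
To destabilize, we cancel the unmarked rectangles in one column. We do not
compute the differential that remains. Degrees force it to count some set of
rectangles of the smaller grid, and its square forces it to count all of
them. For commutation we apply the same equation with $2\times2$ matrices
as weights. The two chain maps and the two homotopies then appear as
coefficients of a single operator.

Sections~\ref{sec:alg}--\ref{sec:def} set up the complex, and
Section~\ref{sec:input} proves rigidity. The two moves are treated in
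Section~\ref{sec:moves}, and Theorems~\ref{thm:inv} and~\ref{thm:total}
follow in Section~\ref{sec:inv}. Theorem~\ref{thm:hat} is completed in
Sections~\ref{sec:sym} and~\ref{sec:euler}. We quote only classical knot
theory: Cromwell's theorem, Neuwirth's presentation of the link group, and
the basic properties of $\Delta_L$.

\medskip\noindent\textbf{Further remarks.}
The complex, its gradings and the computation of $\partial^2$ are those of
\cite{MOS,MOST}, and the last two sections follow \cite{MOST}.
Lemma~\ref{lem:pos} is due to Sarkar \cite{Sar}. We include proofs of all
these. The formula in Proposition~\ref{prop:stab} has the shape of the
quasi-stabilization formula obtained analytically in \cite{MO,Zem}, and
Ballinger and Dunkerley \cite[\S8.2]{BD} give a general stabilization lemma
for curved grid complexes with many formal basepoints. What we put forward
is the proof of the formula by rigidity. Cancellation of generators was used
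for related complexes by Beliakova \cite{Bel}, and induction on the width of
a rectangle occurs in the construction of signs in \cite{MOST}. Our matrices
are modelled on the crossover arrows of \cite{HRW}; they repackage the
pentagons and hexagons of \cite{MOST}.

By \cite{MOS} (see \cite[Theorem~1.1]{MOST}), the invariant constructed here
is the one defined by holomorphic disks in \cite{Links}. We neither use nor
reprove this identification. Nor do we revisit the comparison with the knot
invariant of \cite{Knots}, or the calculations for connected sums and
alternating links, which are also found in \cite{Links}.

\section{Algebraic preliminaries}\label{sec:alg}

Our complexes are multi-graded modules over polynomial rings over $\F$.
Homotopy equivalences are required to preserve all gradings. Recall that
homotopic maps have isomorphic mapping cones.

\begin{lemma}\label{lem:quot}
A surjective chain map onto a complex of free modules is a homotopy
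equivalence if its kernel is contractible.
\end{lemma}

\begin{proof}
A splitting of modules presents the source as the cone of a map into the
kernel. That map is null-homotopic, so the source is the direct sum of the
kernel and the target.
\end{proof}

\begin{lemma}\label{lem:cone}
Let $C$ be a complex of free modules over a polynomial ring, let $U$ be one
of the variables, and let $U'$ be a new variable of the same degree. Then
\[
\mathrm{Cone}\big(U'+U\colon C[U']\to C[U']\big)\simeq C
\]
over any subring generated by a set of variables not containing both $U$ and
$U'$. Here $U'$ acts on $C$ as $U$.
\end{lemma}

\begin{proof}
Send the source copy of $C[U']$ to zero, and put $U'=U$ in the target copy.
The kernel is the cone of an isomorphism, and $C$ is free over the subring.
Apply Lemma~\ref{lem:quot}.
\end{proof}

\section{Grid diagrams}\label{sec:grid}

\subsection{States and domains}
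Let $n\ge2$. The torus $\mathbb R^2/n\Z^2$ is cut into unit squares by $n$
horizontal and $n$ vertical circles. A \emph{state} is a set of $n$ lattice
points, one on each circle. A \emph{domain} is an integer-valued function
$D$ on the squares. For a lattice point $p$ put
\[
\delta D(p)=D(\mathrm{NE})+D(\mathrm{SW})-D(\mathrm{NW})-D(\mathrm{SE}),
\]
using the four squares at $p$. The domains from a state $\x$ to a state $\y$
form the set $\pi(\x,\y)=\{D:\delta D=\x-\y\}$, and they compose by
addition. The set $\pi(\x,\x)$ consists of the functions $f(i)+g(j)$, that
is, of the combinations of rows and columns.

A \emph{rectangle} from $\x$ to $\y$ is an embedded rectangle whose SW and
NE corners form $\x\setminus\y$ and whose other two corners form
$\y\setminus\x$. The two states are part of the data. The rectangle is
\emph{empty} if its interior misses $\x$. Given $\x$, each row or column is
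the composite of two empty rectangles, which we call \emph{thin}; the first
starts at $\x$ and the second returns to it. Adjacent transpositions
generate the symmetric group, so thin rectangles connect any two states.
Consequently every element of $\pi(\x,\y)$ is a composite of empty
rectangles and their negatives.

\subsection{Gradings}
A \emph{marking} is a set $P$ of squares, one in each row and each column.
We identify squares with their centers, and cut the torus open to
$[0,n)^2$. Put $J(p,q)=\frac12$ if $(p_1-q_1)(p_2-q_2)>0$ and $J(p,q)=0$
otherwise. Extend $J$ bilinearly and define
\[
M_P(\x)=J(\x-P,\x-P)+1\in\Z .
\]
Suppose that $Z=\pm(\x-P)$ contains the SW and NE corners of a planar
rectangle $r$ with coefficient $+1$. Let $Z'$ be obtained by replacing them
with the other two corners. For any other point $p$ of $Z$, the number
$J(p,Z-Z')$ is $1$ if $p\in r$ and $0$ otherwise. Hence
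\begin{equation}\label{eq:swap}
J(Z,Z)-J(Z',Z')=1+2Z(r),
\end{equation}
where $Z(r)$ is the sum of the coefficients of $Z$ in the interior of $r$.

\begin{lemma}\label{lem:index}
The function $M_P$ does not depend on where the torus is cut. There is an
additive index $\mu$ on domains between states, equal to one on empty
rectangles, such that for every marking $P$ and every $D\in\pi(\x,\y)$,
\[
M_P(\x)-M_P(\y)=\mu(D)-2\sum_{q\in P}D(q).
\]
\end{lemma}

\begin{proof}
Raising the cut by one row moves the lowest points $p\in\x$ and $q\in P$ to
the top. If $\x-P=p-q+Z_0$, only the term $J(p-q,Z_0)$ can change. Both
before and after the move, it is $\pm\frac12$ times the sum of the
coefficients of $Z_0$ in the vertical strip between $p$ and $q$, and this
sum is zero. The other cut is treated in the same way. For an empty
rectangle, the formula now follows from \eqref{eq:swap} by cutting outside
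its interior. Since these rectangles generate, the additive function $\mu$
defined by the formula is independent of $P$.
\end{proof}

\subsection{Grid diagrams and links}
A \emph{grid diagram} $G$ is a pair of disjoint markings $\Os,\Xs$. In the
plane, join $O$ to $X$ in each row and $X$ to $O$ in each column, with
vertical segments crossing over horizontal ones. This gives an oriented
link. A \emph{commutation} exchanges two adjacent columns whose marked
squares lie in disjoint cyclic intervals of rows, or does the same with rows
and columns interchanged. If a $2\times2$ block has exactly three marked
squares, a \emph{destabilization} deletes the column containing two of them
and merges the two rows of the block.

\begin{theorem}[Cromwell \cite{Cr}; see also \cite{Dy,OSS}]\label{thm:crom}
Every oriented link has a grid diagram. Any two diagrams of the same link,
with its components numbered, are related by translations of the torus,
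commutations, destabilizations and their inverses.
\end{theorem}

Let $\Os_i$ and $\Xs_i$ be the marked squares on $K_i$, let $n_i=|\Os_i|$,
and put $Y_i=\Xs_i-\Os_i$. The Maslov grading is $M=M_{\Os}$. The Alexander
grading $A=(A_1,\dots,A_\ell)$ is
\begin{align}
A_i(\x)&=J\big(\x-\tfrac12(\Xs+\Os),Y_i\big)-\tfrac12(n_i-1)\label{eq:A}\\
&=\tfrac14\big(M_{\Os}-M_{\Os+Y_i}+M_{\Xs-Y_i}-M_{\Xs}\big)(\x)
-\tfrac12(n_i-1).\label{eq:AM}
\end{align}
The two expressions agree by bilinearity.

Let $p$ be a lattice point, or a marked point of a component other than
$K_i$. Since $Y_i$ sums to zero along rows and columns, $J(p,Y_i)$ is the
sum of the coefficients of $Y_i$ southwest of $p$. This is the winding
number $\omega_i(p)$: the number of vertical segments of $K_i$ which cross
the ray going left from $p$, counted as $+1$ if they point up and $-1$ if
they point down.

\begin{lemma}
For every state, $A(\x)\in\HH$.
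\end{lemma}

\begin{proof}
By bilinearity,
\[
2A_i=\big[M_{\Os}-M_{\Os+Y_i}-(n_i-1)\big]-\sum_{j\ne i}J(Y_j,Y_i).
\]
The markings $\Os$ and $\Os+Y_i$ differ by an $n_i$-cycle. By
\eqref{eq:swap}, each transposition of $P$ changes the parity of $M_P$, so
the bracket is even. The term $J(Y_j,Y_i)$ adds up the changes of $\omega_i$
along the vertical segments of $K_j$. It therefore counts with signs the
crossings of $K_j$ over $K_i$, and equals $\pm\lk(K_i,K_j)$.
\end{proof}

\section{Definition of the complexes}\label{sec:def}

\subsection{Weighted grids}
A \emph{weighting} $w$ assigns to each square a monomial in a polynomial
ring $S$ over $\F$. Put $w(D)=\prod_q w(q)^{D(q)}$, and let $W$ be the sum
of the weights of the $n$ rows and the $n$ columns. Let $C(w)$ be the free
$S$-module on the states, with
\[
\partial\x=\sum_{\y}\ \sum_{r\text{ empty, from $\x$ to $\y$}}w(r)\,\y .
\]

\begin{lemma}\label{lem:square}
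If $\x\ne\z$, a domain in $\pi(\x,\z)$ which is a composite of two empty
rectangles is so in exactly two ways. The composites in $\pi(\x,\x)$ are the
rows and the columns, each occurring once. In particular $\partial^2=W$.
\end{lemma}

\begin{proof}
Let $r$ be followed by $r'$. The terminal corners of $r$ and the initial
corners of $r'$ have zero, one or two points in common. Accordingly $\x$ and
$\z$ differ in four, three or no points.

In the first case the boundary of the domain determines the two rectangles,
and they can be performed in either order. They remain empty, because if one
contains a corner of the other but neither adjacent corner, then the other
contains the opposite corner of the first.

In the second case, after a half-turn or a diagonal reflection,
$r=[0,m]\times[0,h]$ and $r'=[0,m']\times[h,h']$, with $m\ne m'$ and
$h'\ne n$. If $h'>n$, a corner of the narrower rectangle belonging to the
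intermediate state would lie inside the wider one. So $h'<n$, and $r+r'$ is
an embedded L-shaped hexagon. Its decompositions are given by the two cuts
from the reflex corner.

In the third case $r+r'$ is an annulus. It is a single row or column, since
a grid circle in its interior would carry a point of $\x$.
\end{proof}

\subsection{The link complex}
Given a grid diagram $G$, give each $O\in\Os$ its own variable $U_O$, give
every square of $\Xs_i$ the weight $V_i$, and give the other squares weight
$1$. Each $O\in\Os_i$ contributes $U_OV_i$ to $W$ twice, so $W=0$. Denote
the resulting complex by $C(G)$.

Call a marking $P$ \emph{compatible} if it consists of one of $\Os_i,\Xs_i$
for each $i$. Extend $M_P$ to $C(G)$ by giving the variables on $P$ degree
$-2$ and the others degree $0$. By Lemma~\ref{lem:index}, $\partial$ has
degree $-1$. Extend $A$ by \eqref{eq:AM}. Then $\partial$ has $(M,A)$-degree
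$(-1,0)$, the variable $V_i$ has degree $(0,e_i)$, and $U_O$ has degree
$(-2,-e_i)$ for $O\in\Os_i$.

Choose one $O$ on each $K_i$ and call its variable $U_i$. This makes $C(G)$
a complex of free modules over $\cR=\F[U_1,\dots,U_\ell,V_1,\dots,V_\ell]$.

\begin{defn}
The complex $\CFLm$ is obtained from $C(G)$ by setting every $V_i=1$. It is
graded by $M$. Its part in filtration level $h$ is spanned by the monomial
multiples of states with $A\le h$.
\end{defn}

Its associated graded complex is obtained from $C(G)$ by setting every
$V_i=0$. An $\cR$-linear map which preserves $A$ becomes a filtered map when
$V_i=1$. To prove Theorem~\ref{thm:inv}, it therefore suffices to show that
the graded homotopy type of $C(G)$ over $\cR$ is an invariant.

\section{Combinatorial input}\label{sec:input}

\begin{lemma}\label{lem:pos}
A non-negative domain $D\in\pi(\x,\y)$ is a composite of $\mu(D)$ empty
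rectangles. Thus $\mu(D)\ge0$; if $\mu(D)=0$ then $D=0$; and if $\mu(D)=1$
then $D$ is an empty rectangle.
\end{lemma}

\begin{proof}
By induction on the sum of the values of $D$, it suffices to find, when
$D\ne0$, an empty rectangle out of $\x$ inside the support of $D$. If the
support contains a row or a column, a thin rectangle will do. Suppose it
does not. Then $\x\ne\y$, because a non-negative function $f(i)+g(j)$ can be
written with $f,g\ge0$. Take $p\in\x\setminus\y$. Since $\delta D(p)=1$, we
may assume after a half-turn that $D$ is positive northeast of $p$.

Let $Q$ be a maximal block of squares in the support with SW corner $p$. Its
sides are shorter than $n$. By maximality, $D$ vanishes on a square $(i,j')$
just above $Q$ and on a square $(i',j)$ just to the right of $Q$, where
$(i,j)$ is a square of $Q$. The sum of $\delta D$ over the lattice points
enclosed by the centers of $(i,j)$, $(i',j)$, $(i',j')$, $(i,j')$ is
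$D(i,j)+D(i',j')>0$. So the closure of $Q$ contains a point of $\x$ strictly
northeast of $p$. The nearest such point spans an empty rectangle with $p$.
\end{proof}

\begin{prop}[Rigidity]\label{prop:rigid}
Suppose that the weights of the squares are algebraically independent. Let
$\mathcal E$ be a set of empty rectangles, and define $\partial_{\mathcal E}$
like $\partial$, counting only the members of $\mathcal E$. If
$\partial_{\mathcal E}^2=W$, then $\partial_{\mathcal E}=\partial$.
\end{prop}

\begin{proof}
Distinct domains have distinct weights, so we may read the equation one
domain at a time. Every column occurs in $\partial_{\mathcal E}^2\x$ for
every $\x$, and it has only one decomposition. Hence $\mathcal E$ contains
all rectangles of width one.

Let $r=[0,m]\times[0,h]$ be an empty rectangle out of $\x$ with $m>1$, and
assume that $\mathcal E$ contains all narrower ones. Since $r$ is empty,
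$\x$ has a point $(1,h')$ with $h<h'<n$. Consider the hexagon
\[
r+[0,1]\times[h,h']\;=\;[0,1]\times[0,h']+[1,m]\times[0,h].
\]
By Lemma~\ref{lem:square} these are its only decompositions. The one on the
right contributes to $\partial_{\mathcal E}^2\x$, and the total contribution
is zero. So the one on the left contributes too, and $r\in\mathcal E$.
\end{proof}

\section{Grid moves}\label{sec:moves}

\subsection{Stabilization invariance}
Let $w'$ be a weighting of a grid of size $n+1$, with operator $\partial'$
and $\partial'^2=W'$. Fix a column $N$ and a horizontal circle $\alpha$.
Assume that all squares of $N$ have weight $1$, except possibly the two
\emph{special} squares just above and below $\alpha$, which have weights $a$
and $b$ respectively. Let $R^+$ and $R^-$ be their rows, and write
\[
w'(R^+)=au,\qquad w'(R^-)=bv.
\]
Delete $N$ and merge $R^+$ with $R^-$, multiplying the weights of merged
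squares. This gives a weighting $w$ of a grid of size $n$, and
\begin{equation}\label{eq:W}
W'=W+(a+v)(b+u).
\end{equation}

Let $c_0$ and $c_1$ be the left and right endpoints of $\alpha\cap N$.
Erasing the two circles through $c_i$ turns the large grid into the small
one. So a state $\x$ of the small grid gives two states
$\x_i=\x\cup\{c_i\}$ of the large one. Let $I\subset C(w')$ be the span of
all these states.

Suppose that a marking $P'$ contains a special square $q$. Its other squares
form a marking $P$ of the small grid. The points $c_i$ and $q$ are neighbors
in both coordinates, so $J(c_i-q,\cdot)$ vanishes on the other points of
$\x_i$ and $P'$. Thus $M_{P'}(\x_i)=M_P(\x)-2J(c_i,q)$, that is,
\begin{equation}\label{eq:shift}
M_{P'}(\x_i)-M_P(\x)=
\begin{cases}
i-1&\text{if $q$ is the upper special square,}\\
-i&\text{if $q$ is the lower special square.}
\end{cases}
\end{equation}

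\begin{prop}\label{prop:stab}
There is a submodule $C_+$, spanned by states, on which $\partial'$ is
injective and for which $C(w')=C_+\oplus\partial'C_+\oplus I$. The operator
induced on $C(w')/(C_+\oplus\partial'C_+)\cong I$ is
\[
\bar\partial\x_0=(\partial\x)_0+(a+v)\,\x_1,\qquad
\bar\partial\x_1=(\partial\x)_1+(b+u)\,\x_0 .
\]
\end{prop}

\begin{proof}
We may assume that $a$, $b$ and the weights outside $N$ are distinct
variables, since the general case follows by substitution.

\smallskip\emph{Step 1: cancellation.}
The states other than the $\x_i$ are paired off by the thin rectangles in
$N$. In each pair one rectangle has weight $ab$ and the other has weight
$1$. Let $C_+$ and $C_-$ be spanned by the initial and the terminal states
of the rectangles of weight $1$. The component $\phi\colon C_+\to C_-$ of
$\partial'$ is $\phi_0+\phi_1$, where $\phi_0$ is the isomorphism given by
the pairing and the entries of $\phi_1$ have no constant term.

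Each marking $P'$ containing a special square grades $C(w')$ by $M_{P'}$,
with the variables on $P'$ in degree $-2$ and the others in degree $0$. In
the average of these gradings, $\partial'$ has degree $-1$ and every
variable has negative degree. Therefore $\phi_0^{-1}\phi_1$ takes each state
to a combination of states of strictly larger degree, and is nilpotent. So
$\phi$ has the inverse $\sum_k(\phi_0^{-1}\phi_1)^k\phi_0^{-1}$. This gives
the injectivity and the direct sum decomposition. The submodule
$C_+\oplus\partial'C_+$ is preserved by $\partial'$, because $\partial'^2$
is a scalar. On the quotient,
\[
\bar\partial=\partial'_{I\to I}
+\partial'_{C_+\to I}\,\phi^{-1}\,\partial'_{I\to C_-},
\qquad \bar\partial^2=W'.
\]
Each term of $\bar\partial$ traverses $k+1$ empty rectangles forwards and
$k$ rectangles of weight $1$ backwards, for some $k\ge0$. So each monomial
in the coefficient of $\y_j$ in $\bar\partial\x_i$ equals $w'(D)$ for some
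$D\in\pi(\x_i,\y_j)$ with $\mu(D)=1$.

\smallskip\emph{Step 2: the possible terms.}
Given $E\in\pi(\x,\y)$ in the small grid, redraw the circles through $c_0$,
and subtract the multiple of $N$ which makes the domain vanish on the
special squares. The result is a domain $\widetilde E\in\pi(\x_0,\y_0)$ with
$w'(\widetilde E)=w(E)$. By \eqref{eq:shift} and Lemma~\ref{lem:index},
$\mu(\widetilde E)=\mu(E)$. The merged row lifts to $R^++R^--N$. The other
rows and columns lift to the rows and columns different from $R^\pm$ and
$N$.

Let $B_{\x}$ be the thin rectangle in $N$ from $\x_0$ to $\x_1$; its weight
is $a$. For $D$ as in Step 1, the domain $D+iB_{\x}-jB_{\y}$ lies in
$\pi(\x_0,\y_0)$, so it differs from a lift by rows and columns. Absorbing
what we can into the lift, we obtain $E\in\pi(\x,\y)$ and integers $s,t,m$
with
\[
D+iB_{\x}-jB_{\y}=\widetilde E+sR^++tR^-+mN,\qquad \min(s,t)=0 .
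\]
Put $p=s+m+j-i$ and $q=t+m$. Rows and columns have index two, so
\[
w'(D)=w(E)\,a^pb^qu^sv^t,\qquad 1=\mu(E)+p+q+s+t,\qquad j-i=p+t-q-s .
\]
The monomial $w'(D)$ has no negative exponents. Hence $p,q\ge0$; and since
one of $s,t$ is zero, also $E\ge0$. Lemma~\ref{lem:pos} leaves two
possibilities. Either $E$ is an empty rectangle and $p=q=s=t=0$, or $E=0$
and $w'(D)$ is one of $a,b,u,v$. The formula for $j-i$ now gives
\[
\bar\partial\x_0=(\partial_0\x)_0+f_{\x}\,\x_1,\qquad
\bar\partial\x_1=(\partial_1\x)_1+g_{\x}\,\x_0,
\]
where $f_{\x}\in\F a+\F v$, $g_{\x}\in\F b+\F u$, and each $\partial_i$
counts some set of empty rectangles of the small grid.

\smallskip\emph{Step 3: all of them occur.}
By \eqref{eq:W}, the diagonal blocks of $\bar\partial^2=W'$ read
\[
\partial_i^2\x+f_{\x}g_{\x}\,\x=\big(W+(a+v)(b+u)\big)\x\qquad(i=0,1).
\]
Neither $\partial_i$ nor $W$ involves $a$ or $b$. So $f_{\x}g_{\x}$ contains
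both $au$ and $bv$, which forces $f_{\x}=a+v$ and $g_{\x}=b+u$. Then
$\partial_i^2=W$, and Proposition~\ref{prop:rigid} gives
$\partial_i=\partial$.
\end{proof}

\subsection{Commutation invariance}

\begin{prop}\label{prop:comm}
If $G$ and $G'$ differ by a commutation, then $C(G)$ and $C(G')$ are
homotopy equivalent over their common ring $S$, by maps which preserve $M$
and $A$.
\end{prop}

\begin{proof}
By diagonal reflection it suffices to treat two columns, separated by a
circle $\beta$. Let row $i$ lie between heights $i-1$ and $i$. Let
$\lambda_i$ and $\rho_i$ be the weights in $G$ of its squares to the left
and to the right of $\beta$, and put $\lambda=\prod\lambda_i$ and
$\rho=\prod\rho_i$. After a translation there is a $k$ such that $\rho_i=1$
for $i\le k$ and $\lambda_i=1$ for $i>k$. Take new variables $s,t$, and
attach to the upward edge of $\beta$ in row $i$ the matrix
\[
\Theta_i=\begin{pmatrix}\rho_i&0\\0&\lambda_i\end{pmatrix}\ \ (i\ne k,n),
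\qquad
\Theta_k=\begin{pmatrix}1&0\\s&\lambda_k\end{pmatrix},\qquad
\Theta_n=\begin{pmatrix}\rho_n&t\\0&1\end{pmatrix}.
\]
Then $\det\Theta_i=\lambda_i\rho_i$. The holonomy $\Theta$ around $\beta$,
based at any lattice point, is conjugate over the field of fractions to
\[
\Theta_n\cdots\Theta_1=
\begin{pmatrix}\rho&t\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\s&\lambda\end{pmatrix}.
\]
So it has determinant $\lambda\rho$ and trace $\lambda+\rho+st$.

Let $D\in\pi(\x,\y)$ have values $l_i$ and $r_i$ to the left and right of
$\beta$ in row $i$. The upward edges, taken with multiplicities $r_i-l_i$,
form a path in $\beta$ from $\x\cap\beta$ to $\y\cap\beta$, well defined up
to homotopy. Let $\Omega(D)$ be the holonomy of this path, multiplied by
$\prod(\lambda_i\rho_i)^{l_i}$ and by the weight of $D$ outside the two
columns. Then $\Omega$ is multiplicative under composition of domains. For a
rectangle it has polynomial entries: a left side on $\beta$ contributes
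matrices $\Theta_i$, and a right side contributes their adjugates
$\lambda_i\rho_i\Theta_i^{-1}$. Define
\[
\cD(\x\otimes\xi)=\sum_{\y}\ \sum_{r\text{ empty, from $\x$ to $\y$}}
\y\otimes\Omega(r)\xi,\qquad \xi\in S[s,t]^2 .
\]
By Lemma~\ref{lem:square}, only rows and columns contribute to $\cD^2$. The
two columns at $\beta$ contribute
$\Theta+\lambda\rho\,\Theta^{-1}=\operatorname{tr}\Theta$, and the other
rows and columns contribute their usual weights. Since $W=0$,
\begin{equation}\label{eq:st}
\cD^2=st .
\end{equation}

At $s=t=0$, the operator $\cD$ is the differential $\partial$ of
$C(G)\oplus C(G')$. A side of a rectangle uses each edge at most once, so
\[
\cD=\partial+sF+tF'+stH,
\]
where $F\colon C(G)\to C(G')$, $F'\colon C(G')\to C(G)$, and $H$ preserves
each summand. The coefficients of $s$ and $t$ in \eqref{eq:st} say that $F$
and $F'$ are chain maps. The coefficient of $st$ says that
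\[
FF'+F'F+\partial H+H\partial=1,
\]
so they are homotopy inverses.

It remains to check degrees. Let $P$ be a compatible marking, meeting the
two columns in rows $i_1\le k<i_2$, and let $P'$ be the corresponding
marking of $G'$. If $\x\cap\beta$ has height $h$, then \eqref{eq:swap} shows
that $\epsilon(h)=M_{P'}(\x)-M_P(\x)$ is $1$ for $i_1\le h<i_2$ and $-1$
otherwise. Give the two basis vectors at height $h$ the degrees $0$ and
$\epsilon(h)$, and give $s$ and $t$ degree $-1$. Then $\Theta_i$ is
homogeneous of the same degree as $\rho_i$, so $\Omega(r)$ has the degree of
$w(r)$, and $\cD$ has degree $-1$. Thus $F$ and $F'$ have degree $0$ and $H$
has degree $1$, for every compatible $P$. By \eqref{eq:AM}, all three
preserve $A$.
\end{proof}

\section{Invariance of the link complex}\label{sec:inv}

\begin{lemma}\label{lem:U}
If $O$ and $O'$ lie on the same component, then $U_O$ and $U_{O'}$ are
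homotopic as endomorphisms of $C(G)$.
\end{lemma}

\begin{proof}
It suffices to treat the case where some $X\in\Xs_i$ shares a row with $O$
and a column with $O'$. If the weight of this $X$ is replaced by a new
variable $\tau$, then $\partial^2=(\tau+V_i)(U_O+U_{O'})$. Differentiate
with respect to $\tau$ and put $\tau=V_i$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:inv}]
First, the choice of an $O$ on $K_i$ is immaterial. By
Lemma~\ref{lem:cone}, $C(G)$ with $U_i$ acting as $U_O$ is equivalent over
$\cR$ to $\mathrm{Cone}(U'+U_O)$ with $U_i$ acting as $U'$. By
Lemma~\ref{lem:U}, the isomorphism type of this cone is the same for all
$O\in\Os_i$.

Translations are covered by Lemma~\ref{lem:index}, and commutations by
Proposition~\ref{prop:comm}. Suppose that $G$ is a destabilization of $G'$
on $K_i$. Let $U'$ be the variable of the deleted $O$, let $U$ be that of
the $O$ in the merged row, and choose $U_1,\dots,U_\ell$ among the variables
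of $G$. In Proposition~\ref{prop:stab} we have
\[
(a,u,b,v)=(U',V_i,V_i,U)\quad\text{or}\quad(V_i,U,U',V_i).
\]
In both cases one of $a+v$ and $b+u$ is zero, and the other is $U'+U$. The
subcomplex $C_+\oplus\partial'C_+$ is contractible, so
Lemmas~\ref{lem:quot} and~\ref{lem:cone} give, over $\cR$,
\[
C(G')\simeq\mathrm{Cone}\big(U'+U\colon C(G)[U']\to C(G)[U']\big)
\simeq C(G).
\]
The target of the cone is spanned by the $\x_1$ in the first case and by the
$\x_0$ in the second. For a compatible marking $P$, formula \eqref{eq:shift}
shows that on these states $M_{P'}=M_P$ if $P\supset\Os_i$, and
$M_{P'}=M_P-1$ if $P\supset\Xs_i$. So $M$ is preserved. By \eqref{eq:AM}, so
is $A$: in $A_j$ with $j\ne i$ the two changes cancel, and in $A_i$ they are
balanced by the change in $n_i$. Theorem~\ref{thm:crom} completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:total}]
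The complex $\CFLm$ belongs to the weighting in which only the squares of
$\Os$ have weight other than $1$. If $n>2$, Proposition~\ref{prop:stab}
applies to any column, with $(a,u,b,v)=(U_O,1,1,U_{O'})$, where $O'$ lies in
the row below $O$. Repeat until the grid has size two. There the two states
satisfy $\partial\x=(U_O+U_{O'})\y$, $\partial\y=0$ and $M(\y)=0$.

It follows, using \eqref{eq:shift}, that $\CFLm$ is homotopy equivalent over
$\F[U_O:O\in\Os]$ to the Koszul complex on $n-1$ forms $U_O+U_{O'}$, with
exterior generators in degree $-1$. The pairs $\{O,O'\}$ are the edges of a
tree on $\Os$. So the forms are linearly independent, and the homology is
$\F[U]$. After we set $U_1=\dots=U_\ell=0$, the forms span the linear forms
in the other $n-\ell$ variables. A change of basis replaces them by these
variables together with $\ell-1$ zeros, and the homology is the stated
exterior algebra. The spectral sequences are those of the filtration by
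$|h|$, and they are invariants by Theorem~\ref{thm:inv}.
\end{proof}

\section{Symmetry}\label{sec:sym}

Let $\widetilde C(G)$ be the finite-dimensional complex obtained from $C(G)$
by setting all variables to zero. Let $\widetilde p_G(q,T)$ and
$\widehat p_L(q,T)$ be the Poincar\'e series of $H_*(\widetilde C(G))$ and
$\HFLa(L)$, with $q$ recording $M$ and $T$ recording $A$.

\begin{lemma}\label{lem:tilde}
The group $\HFLa(L)$ is finite-dimensional, and
\[
\widetilde p_G=\widehat p_L\cdot\prod_i(1+q^{-1}T_i^{-1})^{n_i-1}.
\]
\end{lemma}

\begin{proof}
The group $\HFLa(L)$ is the homology of $C(G)$ with the variables of $\cR$
set to zero. On this complex the remaining variables are null-homotopic, by
Lemma~\ref{lem:U}. Set them to zero one at a time. For $O\in\Os_i$, the long
exact sequence of $0\to C\xrightarrow{U_O}C\to C/U_OC\to0$ shows that
$H_*(C/U_OC)$ is the sum of $H_*(C)$ and a copy shifted by $(-1,-e_i)$.
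\end{proof}

In particular our homotopy type has a representative of finite rank, as in
\cite{Links}. Indeed, treat the terms of $\partial$ which involve variables
of $\cR$ as a perturbation. Homological perturbation then transfers
$\partial$ to $\cR\otimes\HFLa(L)$. The series involved terminate, because
$M_{\Os}+M_{\Xs}$ is bounded above and every variable lowers it.

\begin{prop}\label{prop:sym}
We have $\HFLa_d(L,h)\cong\HFLa_{d-2|h|}(L,-h)$. The rank of $\HFLa$ at a
given class in $H_1(S^3-L;\mathbb Q)$ is unchanged if a component is
reversed.
\end{prop}

\begin{proof}
Reflect $G$ in the diagonal and exchange $\Xs$ with $\Os$. The new diagram
$G^*$ represents $L$, turned over about the diagonal. The reflection
identifies $\widetilde C(G)$ with $\widetilde C(G^*)$ and preserves $J$. By
\eqref{eq:A} and bilinearity, the new gradings are
\[
A_i^*=-A_i-(n_i-1),\qquad M^*=M_{\Xs}=M-2|A|-(n-\ell).
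\]
Hence
$\widetilde p_{G^*}(q,T)=\widetilde p_G(q,q^{-2}T^{-1})\prod_i(qT_i)^{1-n_i}$.
Lemma~\ref{lem:tilde} and invariance turn this into
$\widehat p_L(q,T)=\widehat p_L(q,q^{-2}T^{-1})$, which is the first claim.

Reversing $K_i$ exchanges $\Xs_i$ with $\Os_i$. This leaves
$\widetilde C(G)$ and the $A_j$ with $j\ne i$ unchanged, and replaces $A_i$
by $-A_i-(n_i-1)$. By Lemma~\ref{lem:tilde} it inverts $T_i$ in
$\widehat p_L(1,T)$. The meridian $e_i$ also changes sign, so the second
claim follows.
\end{proof}

\section{Euler characteristics}\label{sec:euler}

We use two classical facts. The first is Neuwirth's presentation of
$\pi_1(S^3-L)$ (\cite{Neu}; see also \cite[Chapter~3]{OSS}). It has one
generator $g_m$ for each column $m=1,\dots,n$, a loop passing under the
vertical segment from left to right. It has one relator $r_j$ for each
height $j=1,\dots,n-1$, the product from left to right of those $g_m$ whose
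segments cross that height.

The second is the description of $\Delta_L$ by Fox calculus
\cite{Fox,Tor}. Take a presentation of the link group with $n$ meridional
generators and $n-1$ relators, and let $t_m$ be the abelianization of $g_m$.
Then the abelianized Fox derivatives satisfy
\[
\det\Big(\frac{\partial r_j}{\partial g_m}\Big)_{1\le j,m\le n-1}\doteq
\begin{cases}
(t_n-1)\Delta_L&\text{if }\ell>1,\\
\Delta_L&\text{if }\ell=1,
\end{cases}
\]
and $\Delta_L(T^{-1})=\pm\Delta_L(T)$. By this symmetry, we may take
$t_m=T_i$ for an upward segment of $K_i$ and $t_m=T_i^{-1}$ for a downward
one.

\begin{proof}[\bf Proof of Theorem~\ref{thm:hat}]
After Theorem~\ref{thm:inv} and Section~\ref{sec:sym}, only
\eqref{eq:euler} remains. The parity of $M$ changes across every thin
rectangle, so $(-1)^{M(\x)}$ is a fixed multiple of the sign of the
permutation $\x$. By \eqref{eq:A}, $A(\x)$ is a constant plus
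$\sum_{p\in\x}\omega(p)$, where $\omega=(\omega_1,\dots,\omega_\ell)$.
Therefore
\[
\widetilde p_G(-1,T)\doteq\det\big(T^{\omega(m,j)}\big)_{0\le j,m\le n-1}.
\]
From each column with $m\ge1$ subtract the preceding one. The row $j=0$
becomes $(1,0,\dots,0)$. For $j,m\ge1$ the new entry is
\[
T^{\omega(m,j)}-T^{\omega(m-1,j)}=(t_m-1)\frac{\partial r_j}{\partial g_m},
\]
because the derivative is $T^{\omega(m-1,j)}$ if the $m$th segment crosses
height $j$, and zero otherwise. It follows that
\[
\widetilde p_G(-1,T)\doteq
\begin{cases}
\prod_i(T_i-1)^{n_i}\cdot\Delta_L&\text{if }\ell>1,\\
(T-1)^{n-1}\cdot\Delta_L&\text{if }\ell=1.
\end{cases}
\]
Lemma~\ref{lem:tilde} now gives \eqref{eq:euler} up to a sign and a
monomial. Both sides are symmetric up to sign under $T\mapsto T^{-1}$, the
left side by Proposition~\ref{prop:sym}, so the monomial can be taken to be
$1$. For a knot, the left side equals $1$ at $T=1$ by
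Theorem~\ref{thm:total}, and this fixes the sign.
\end{proof}

Finally, the complex computing $\HFLm(L)$ is finite-dimensional in each
Alexander grading. As a graded vector space it is the tensor product of
$\F[U_1,\dots,U_\ell]$ with the complex computing $\HFLa(L)$. Its Euler
characteristic is thus \eqref{eq:euler} divided by $\prod_i(1-T_i^{-1})$,
which proves \eqref{eq:eulerminus}.

\end{document}
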